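\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title{Small eigenvalues for large genus via branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Xue proved that the minimum of the $k$-th Laplace eigenvalue over any thick part of the moduli space of genus $g$ is of order $\frac{1}{g^2}$. We give a short proof of their theorem, with all of its quantitative statements.

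The surfaces realizing the upper bound are branched double covers of cyclic covers of one fixed surface. The branch points adjust the genus. By the Schwarz--Pick lemma they increase no eigenvalue and, when placed in a single fiber, they create no short geodesic.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $X$ be a closed Riemann surface of genus $g\geq 2$, equipped with its hyperbolic metric, and let
\[0=\lambda_0(X)<\lambda_1(X)\leq\lambda_2(X)\leq\cdots\]
be the eigenvalues of its Laplacian. By Buser \cite{Bus77}, the eigenvalue $\lambda_{2g-3}$ takes arbitrarily small values on the moduli space $\M_g$, while Otal and Rosas \cite{OR09} proved that $\lambda_{2g-2}$ always exceeds $\frac14$. Schoen, Wolpert and Yau \cite{SWY80} showed that, in a fixed genus, eigenvalues can approach zero only in the presence of short closed geodesics.

It is therefore natural to exclude such geodesics. Write $\sys(X)$ for the \emph{systole}, the least length of a non-contractible loop on $X$, and for $\eps>0$ put
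\[\M_g^{\geq\eps}=\{X\in\M_g;\ \sys(X)\geq\eps\}.\]
This set is compact \cite{Mum71}, so the continuous function $\lambda_k$ has a minimum on it whenever it is nonempty. The purpose of this article is to give a simple proof of the following result, which is \cite[Theorem 1]{WX22}.

\begin{theorem}[Wu--Xue]\label{main}
For every $\eps>0$ there is a constant $\beta(\eps)>0$ such that, for each integer $k\geq1$ and all sufficiently large $g$,
\[\frac{\eps^2}{16\pi^2}\cdot\frac{1}{g^2}\leq\min_{X\in\M_g^{\geq\eps}}\lambda_k(X)\leq\beta(\eps)\cdot\frac{k^2}{g^2}.\]
For $0<\eps<2\ln(1+\sqrt2)$ one may take $\beta(\eps)=33\,\eps$.
\end{theorem}

\begin{rem*}
Dubashinskiy \cite{Dub19} and Gross, Lachman and Nachmias \cite{GLN24} later obtained lower bounds of order $k^2/g^2$, with examples showing that this order is sharp. The examples in \cite{Dub19} have systole bounded below by a universal constant, and the results of \cite{GLN24} involve the injectivity radius truncated at $1$. In Theorem \ref{main}, by contrast, $\eps$ may be as large as we like.
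\end{rem*}

The difficulty lies in the upper bound, which asks for a long surface of systole at least $\eps$ in \emph{every} large genus. In \cite{WX22} such a surface is glued from pairs of pants along a chain of trivalent graphs of large girth. Its systole is found by hyperbolic trigonometry and a case analysis, and its eigenvalues are estimated with staircase functions. Cyclic covers of a fixed surface are much easier to handle, but their genera only fill an arithmetic progression. The next statement removes this defect.

\begin{proposition}\label{genus}
Let $Y$ be a closed hyperbolic surface of genus $N+1$, and let $g>16N^2$. There is an integer $n\geq\frac{g}{4N}$ with the following property. For every connected unbranched cover $Y_n\to Y$ of degree $n$, there is a surface $\X_g\in\M_g$ such that

$(a)$. $\sys(\X_g)\geq\sys(Y)$.

$(b)$. $\lambda_k(\X_g)\leq\lambda_k(Y_n)$ for all $k\geq 1$.
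\end{proposition}

The surface $\X_g$ is a double cover of $Y_n$ branched over part of one fiber of $Y_n\to Y$. Its hyperbolic metric never has to be computed.

\begin{rem*}
Several ingredients are borrowed.
\begin{enumerate}
\item Producing small eigenvalues from characters and cyclic covers goes back to Randol \cite{Ran74}. Pulling back test functions by holomorphic maps is the method of Yang and Yau \cite{YY80}. Brooks and Makover \cite{BM99} used the Ahlfors--Schwarz lemma to compare hyperbolic metrics in a spectral problem.
\item The closest precedents we know for Proposition \ref{genus} are due to Katz and Sabourau \cite{KS25} and, for translation surfaces, to Dozier \cite{Doz26}. They fill the gaps in a sequence of genera by attaching handles along well separated disks or slits. We have not found in the literature the use of a cover with one critical value to control the systole and the spectrum together.
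\item The lower bound follows the route of \cite{WX22}, through Cheeger's inequality and Stokes' theorem; see also \cite{Dub19}. We only replace the topological case analysis by the standard device of computing enclosed area modulo the total area.
\end{enumerate}
The systolic pants decompositions of \cite{WX22}, which have their own interest, are neither used nor recovered here.
\end{rem*}

\subsection*{Plan of the paper.}
Section \ref{pre} lists the classical facts that we use. The lower bound is proved in Section \ref{low}, Proposition \ref{genus} in Section \ref{con}, and the upper bound in Section \ref{upp}.

\section{Preliminaries}\label{pre}

\subsection{Hyperbolic surfaces}
Closed surfaces are connected and oriented. If $X$ has genus $g$, then $\area(X)=4\pi(g-1)$. Every open ball of radius $\frac12\sys(X)$ is an embedded disk, and the systole is the length of a simple closed geodesic.

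By the collar lemma \cite[Theorem 4.1.1]{Bus92}, a simple closed geodesic of length $\ell$ has a neighborhood isometric to
\[[-w,w]\times\R/\Z,\qquad d\rho^2+\ell^2\cosh^2\!\rho\,d\theta^2,\qquad w=w(\ell)=\arcsinh\frac{1}{\sinh(\ell/2)}.\]

For each $\eps>0$, some closed hyperbolic surface has systole at least $\eps$. Indeed, on any closed hyperbolic surface, only finitely many nontrivial conjugacy classes of the fundamental group contain a loop shorter than $\eps$. Surface groups are residually finite \cite{Hem72}, so a normal subgroup of finite index misses all these classes, and we take the corresponding cover.

\subsection{Holomorphic maps}
The Schwarz--Pick lemma states that a holomorphic map $F\colon X\to Y$ between hyperbolic surfaces satisfies $F^*ds_Y^2\leq ds_X^2$. In particular, $F$ increases neither lengths nor the area element.

Any $2m\geq2$ distinct points of a closed Riemann surface $Z$ are the critical values of a connected holomorphic double cover $X\to Z$. To construct it, join the points in pairs by disjoint arcs and glue two slit copies of $Z$ crosswise. The Riemann--Hurwitz formula gives
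\begin{equation}\label{RH}
\operatorname{genus}(X)-1=2(\operatorname{genus}(Z)-1)+m.
\end{equation}

\subsection{Spectrum}
We use the min-max principle in the form
\[\lambda_k(X)=\min_V\max_{0\neq f\in V}\frac{\int_X|\nabla f|^2}{\int_X|f|^2},\]
where $V$ runs over the $(k+1)$-dimensional complex spaces of Lipschitz functions on $X$. Cheeger's inequality \cite{Che70} states that
\[\lambda_1(X)\geq\frac{h(X)^2}{4},\qquad h(X)=\inf_\Omega\frac{\ell(\partial\Omega)}{\min\{\area(\Omega),\area(X\setminus\Omega)\}},\]
where $\ell$ denotes length and $\Omega$ runs over the compact subsurfaces with nonempty smooth boundary, connected or not.

\section{Lower Bound}\label{low}

\begin{proposition}\label{lower}
If $X\in\M_g^{\geq\eps}$ and $g\geq\frac{\eps}{2\pi}$, then $\lambda_1(X)\geq\frac{\eps^2}{16\pi^2g^2}$.
\end{proposition}

\begin{proof}
It is enough to show that the quotient defining $h(X)$ is always at least $\frac{\eps}{2\pi g}$. This is clear when $\ell(\partial\Omega)\geq\eps$, since the denominator is less than $2\pi g$.

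Suppose that $\ell(\partial\Omega)<\eps$. Then each component of $\partial\Omega$ is contractible, so $\partial\Omega$ lifts to a union of closed curves in the upper half plane. This union bounds a smooth integral $2$-chain $C$. The area form is $dA=d(dx/y)$, and $dx/y$ has norm $1$, so Stokes' theorem gives
\[\Bigl|\int_CdA\Bigr|\leq\ell(\partial\Omega).\]
Subtracting the projection of $C$ from $\Omega$ leaves an integral $2$-cycle in $X$, whose signed area is an integer multiple of $\area(X)$. Therefore
\[\min\{\area(\Omega),\area(X\setminus\Omega)\}=\operatorname{dist}\bigl(\area(\Omega),\,\area(X)\Z\bigr)\leq\ell(\partial\Omega),\]
and the quotient is at least $1\geq\frac{\eps}{2\pi g}$.
\end{proof}

\section{Proof of Proposition \ref{genus}}\label{con}

\begin{lemma}\label{key}
Let $F\colon X\to Y$ be a nonconstant holomorphic map between closed hyperbolic surfaces.

$(a)$. If $F$ has at most one critical value, then $\sys(X)\geq\sys(Y)$.

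$(b)$. Without any condition on the critical values, $\lambda_k(X)\leq\lambda_k(Y)$ for all $k$.
\end{lemma}

\begin{proof}
$(a)$. Let $c$ be a loop in $X$ shorter than $\sys(Y)$. By the Schwarz--Pick lemma, $F\circ c$ is also shorter than $\sys(Y)$, so it lies in an open ball $D$ of radius $\frac12\sys(Y)$. Let $U$ be the component of $F^{-1}(D)$ containing $c$. Then $U\to D$ is a finite cover of a disk branched over at most one point, so it is equivalent to $z\mapsto z^e$ on the unit disk for some $e\geq 1$ \cite[Theorem 5.11]{For81}. Thus $U$ is a disk, and $c$ is contractible.

$(b)$. Let $d$ be the degree of $F$, and let $f$ be a Lipschitz function on $Y$. Conformal invariance of the Dirichlet integral and the Schwarz--Pick lemma give, respectively,
\[\int_X|\nabla(f\circ F)|^2=d\int_Y|\nabla f|^2,\qquad\int_X|f\circ F|^2\geq d\int_Y|f|^2.\]
So the injective linear map $f\mapsto f\circ F$ does not increase Rayleigh quotients, and the min-max principle applies.
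\end{proof}

\begin{proof}[Proof of Proposition \ref{genus}]
Write
\[g-1=2Nn+m,\qquad 1\leq m\leq2N.\]
Since $g>16N^2$, we have $2Nn\geq g-1-2N\geq\frac g2$, and so $n\geq\frac{g}{4N}>4N\geq2m$. We may therefore choose $2m$ distinct points in one fiber of $Y_n\to Y$. Let $\X_g\to Y_n$ be a double cover branched exactly over them. As $Y_n$ has genus $Nn+1$, formula \eqref{RH} shows that $\X_g$ has genus $g$.

The composition $\X_g\to Y$ has a single critical value, so Lemma \ref{key}$(a)$ gives part $(a)$. Lemma \ref{key}$(b)$, applied to $\X_g\to Y_n$, gives part $(b)$.
\end{proof}

\section{Upper Bound}\label{upp}

\begin{proposition}\label{cyclic}
Let $Y$ be a closed hyperbolic surface of genus $N+1$ with a non-separating simple closed geodesic $\gamma$ of length $\ell$, and let $0<s\leq w(\ell)$. For every $n$ there is a connected unbranched cover $Y_n\to Y$ of degree $n$ such that
\[\lambda_k(Y_n)\leq\frac{\pi\ell\sinh s}{2Ns^2}\cdot\frac{k^2}{n^2}\qquad\text{for all }k<n.\]
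\end{proposition}

\begin{proof}
Define a Lipschitz map $u\colon Y\to\R/\Z$ by $u=\frac{\rho+s}{2s}$ on the part $|\rho|\leq s$ of the collar of $\gamma$, and by $u=0$ elsewhere. That part has area $2\ell\sinh s$, so
\[\int_Y|\nabla u|^2=\frac{\ell\sinh s}{2s^2}.\]
Let
\[Y_n=\{(y,t)\in Y\times\R/n\Z;\ t\equiv u(y)\bmod 1\}.\]
This is an unbranched cover of $Y$ of degree $n$. It is connected because $\gamma$ is non-separating, so that some loop in $Y$ has degree one under $u$.

Consider the functions $f_j=e^{2\pi ijt/n}$ on $Y_n$ for $0\leq j\leq k$. The isometry $(y,t)\mapsto(y,t+1)$ multiplies them by the distinct numbers $e^{2\pi ij/n}$. Hence they are pairwise orthogonal, both in $L^2$ and for the Dirichlet form. Since $|f_j|=1$ and $|\nabla f_j|=\frac{2\pi j}{n}|\nabla u|$, the largest Rayleigh quotient on their span is
\[\Bigl(\frac{2\pi k}{n}\Bigr)^2\frac{\int_Y|\nabla u|^2}{4\pi N}=\frac{\pi\ell\sinh s}{2Ns^2}\cdot\frac{k^2}{n^2}.\qedhere\]
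\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is Proposition \ref{lower}, since $\lambda_k\geq\lambda_1$.

For the upper bound, fix a surface $Y$ with $\sys(Y)\geq\eps$, and fix $\gamma$ and $s$ as in Proposition \ref{cyclic}. These choices depend on $\eps$ alone. Let $g>4N\max\{k,4N\}$. The integer $n$ of Proposition \ref{genus} satisfies $n\geq\frac{g}{4N}>k$. Applying that proposition to the cover $Y_n$ of Proposition \ref{cyclic}, we get $\X_g\in\M_g^{\geq\eps}$ with
\[\lambda_k(\X_g)\leq\lambda_k(Y_n)\leq\beta(\eps)\cdot\frac{k^2}{g^2},\qquad\beta(\eps)=\frac{8\pi N\ell\sinh s}{s^2}.\]

Finally, suppose that $\eps<2\ln(1+\sqrt2)=2\arcsinh1$, so that $w(\eps)>\arcsinh1$. Let $Y$ be obtained by gluing one pair of pants to another along three geodesics of length $\eps$. All three are non-separating. Any other simple closed geodesic crosses one of their collars, and so has length at least $2w(\eps)>\eps$. Thus $\sys(Y)=\eps$, and we may take $N=1$, $\ell=\eps$ and $s=\arcsinh1>0.88$. This gives $\beta(\eps)=8\pi\eps/s^2<33\,\eps$.
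\end{proof}

\begin{rem*}
The same surfaces also yield \cite[Theorem 2]{WX22}, which concerns indices proportional to $g$. As in \cite{WX22}, we use Cheng's bound $\lambda_k\leq\frac14+16\pi^2k^2/\diam^2$ for closed hyperbolic surfaces \cite[Corollary 2.3]{Che75}. Take $s=w(\ell)$. The map $t\colon Y_n\to\R/n\Z$ is onto and $\frac1{2s}$-Lipschitz, so $\diam(Y_n)\geq ns\geq\frac{sg}{4N}$. Hence, for $g>16N^2$ and every index $k\leq ag$,
\[\lambda_k(\X_g)\leq\lambda_k(Y_n)\leq\frac14+a^2\theta(\eps),\qquad\theta(\eps)=\Bigl(\frac{16\pi N}{w(\ell)}\Bigr)^2.\]
For small $\eps$ we have $N=1$ and $\ell=\eps$, so $\theta(\eps)\to0$ as $\eps\to0$.
\end{rem*}

\end{document}
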